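# Residual properties of graphs of finitely generated abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sokolov determined when a generalized Baumslag–Solitar group is residually a $\mathcal C$-group, for a root class $\mathcal C$ of periodic groups, and when it is residually nilpotent. We give such criteria for the fundamental group of every finite graph of finitely generated abelian groups, and we identify the corresponding residual subgroups. We prove that residual finiteness, residual $p$-finiteness, residual nilpotence and residual torsion-free nilpotence are all decidable in this class. For generalized Baumslag–Solitar groups of rank $n$ we obtain criteria whose case $n=1$ gives Sokolov's main theorem.

## 1. Introduction

A *root class* is a class $\mathcal C$ of groups that contains a non-trivial group and is closed under subgroups, extensions, and Cartesian powers $Y^X$ with $X,Y\in\mathcal C$. It is *periodic* if its members are. In that case $\rho(\mathcal C)$ denotes the set of primes dividing orders of elements of $\mathcal C$-groups. A *GBS$_n$ group* is the fundamental group of a finite graph of groups whose vertex and edge groups are all $\mathbb Z^n$.

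### Previous results

Let $G$ be a non-solvable GBS$_1$ group, given by a reduced labelled graph, with modular homomorphism $\Delta$. The main theorem of Sokolov [S1, Theorem 3] concerns a periodic root class $\mathcal C$. It says that $G$ is residually $\mathcal C$ if and only if $\Delta(G)\subseteq\{\pm1\}$, all labels are $\rho(\mathcal C)$-numbers, and $2\in\rho(\mathcal C)$ when $-1\in\Delta(G)$. He deduces criteria for residual nilpotence, residual torsion-free nilpotence and residual freeness. The strongest related results known to me are the following.

* **Residual finiteness.** Residually finite GBS$_n$ groups are classified in [LS]. A characterization for graphs of torsion-free nilpotent groups is given in [RTV]. Hoda, Wise and Woodhouse [HWW] characterize residually finite tubular groups (vertex groups $\mathbb Z^2$, edge groups $\mathbb Z$), and give an algorithm when there is one vertex.
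* **Root classes.** General conditions extending those of Shirvani appear in [S2]. Certain graphs with central edge subgroups are treated in [S3].
* **Nilpotent quotients, infinite vertex groups.** There are criteria for single HNN extensions of abelian groups [RV] and for $\mathbb Z^n\rtimes\mathbb Z$ [AF]. The intersection $\gamma_\omega(G)$ of the lower central series is known for Baumslag–Solitar groups [KMP] and for GBS$_1$ groups over trees [MT].
* **Nilpotent quotients, finite vertex groups.** Wilkes [Wi] treats graphs of finite $p$-groups. Metaftsis, Tsipa and Vardakostas [MTV] compute $\gamma_\omega(G)$ for graphs of finite abelian groups, and give criteria for residual nilpotence and residual $p$-finiteness.

We allow any finite graph, any finitely generated abelian vertex groups, and any edge groups.

### Definitions

Let $\Gamma$ be a finite connected graph. An edge $e$ has origin $o(e)$, terminus $t(e)$ and reverse $\bar e$. A *system* $\mathcal A$ consists of abelian groups $A_v$ and $A_e=A_{\bar e}$, with injections $\alpha_e\colon A_e\to A_{o(e)}$. Put $H_e=\alpha_e(A_e)$. In the theorems below all these groups are finitely generated, and $G=\pi_1(\mathcal A)$.

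A *subsystem* $B$ is a family of subgroups $B_v\le A_v$ such that
$$\alpha_e^{-1}(B_{o(e)})=\alpha_{\bar e}^{-1}(B_{t(e)})=:B_e\qquad\text{for every }e.$$
Both $B$ and $\mathcal A/B$ are then systems. Write $\mathbb Z_p$ for the $p$-adic integers, $\mathbb Z_0=\mathbb Q$, and $\mathcal A_p=\mathcal A\otimes\mathbb Z_p$. Subsystems of $\mathcal A_p$ are required to consist of submodules.

An edge $e$ is *proper* if $H_e\ne A_{o(e)}$ and $H_{\bar e}\ne A_{t(e)}$. The system is *reduced* if all non-loops are proper. A non-proper loop $e$ at $v$ is either *full*, meaning $H_e=H_{\bar e}=A_v$, or, suitably oriented, *ascending*, meaning $H_{\bar e}=A_v\neq H_e$. An ascending loop determines an injection $\varphi=\alpha_e\alpha_{\bar e}^{-1}\colon A_v\to A_v$.

Call a reduced system *prepared* if, for each ascending loop $e$ at $v$,
$$H_f\le\varphi^d(A_v)\quad\text{for all } f\ne e,\bar e \text{ with } o(f)=v,$$
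where $d\geq 1$ is the minimal number of generators of $A_v$. All such edges $f$ are then proper. Every system can be effectively prepared without changing $G$ (Lemma 2.1). The *test subgroups* are the subgroups $0\le A_v$ and the subgroups $H_e\le A_{o(e)}$ with $e$ proper.

### New results

Call a subsystem $B$ of $\mathcal A_p$ *$\mathcal C$-perfect* if every homomorphism from $\pi_1(B)$ to a $\mathcal C$-group kills all the $B_v$.

**Theorem A.** *Let $\mathcal C$ be a periodic root class. For each prime $p$, the system $\mathcal A_p$ has a largest $\mathcal C$-perfect subsystem $P_p^{\mathcal C}$. The intersection of the kernels of all homomorphisms from $G$ to $\mathcal C$-groups is the kernel of*
$$G\longrightarrow\pi_1\Big(\prod_p\mathcal A_p/P^{\mathcal C}_p\Big).$$
*For $H\le A_v$, let $\operatorname{cl}^{\mathcal C}_p(H)$ be the preimage in $A_v$ of $H\otimes\mathbb Z_p+P^{\mathcal C}_{p,v}$. If $\mathcal A$ is prepared, then $G$ is residually $\mathcal C$ if and only if $\bigcap_p\operatorname{cl}_p^{\mathcal C}(H)=H$ for every test subgroup $H$.*

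For nilpotent quotients everything reduces to linear algebra. Fix an orientation $E^+$ of $\Gamma$. For a subsystem $B$, put
$$M(B)=\operatorname{coker}\Big(\partial\colon\bigoplus_{e\in E^+}B_e\to\bigoplus_vB_v\Big),\qquad \partial c=\alpha_ec-\alpha_{\bar e}c\quad(c\in B_e).$$
The groups $B'_v=\ker(B_v\to M(B))$ form a subsystem $B'$. Define $D^0=\mathcal A$ and $D^{j+1}=(D^j)'$. This is a variant of the series used for finite groups in [MTV].

The total rank drops from $D^j$ to $D^{j+1}$ whenever $M(D^j)$ is infinite. So there is a least $k$ with $M(D^k)$ finite. Set
$$m=2\,|M(D^k)|\prod_v\big|\operatorname{tors}(A_v/D^k_v)\big|\prod_e\big|\operatorname{tors}\big(A_{o(e)}/(H_e+D^k_{o(e)})\big)\big|.$$
For $p$ prime or $0$, let $P_p=\bigcap_j(D^j\otimes\mathbb Z_p)$, and let $N_p$ be the kernel of $G\to\pi_1(\mathcal A_p/P_p)$. For $H\le A_v$, let $\operatorname{cl}_p(H)$ be the preimage in $A_v$ of $H\otimes\mathbb Z_p+P_{p,v}$. Explicitly, $\operatorname{cl}_0(H)$ is the isolator of $H+D_v^k$, and by compactness
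$$\operatorname{cl}_p(H)=\bigcap_j\,(H+D_v^j+p^jA_v)\qquad(p\text{ prime}).$$

**Theorem B.**

1. *For prime $p$, the group $N_p$ is the intersection of the kernels of all homomorphisms from $G$ to finite $p$-groups. The corresponding intersection for torsion-free nilpotent groups is $N_0$.*
2. *$N_p=N_0$ for every prime $p\nmid m$, and $\gamma_\omega(G)=\bigcap_{p\mid m}N_p$.*

*Suppose now that $\mathcal A$ is prepared.*

3. *$G$ is residually a finite $p$-group (for $p=0$: residually torsion-free nilpotent) if and only if $\operatorname{cl}_p(H)=H$ for every test subgroup $H$.*
4. *$G$ is residually nilpotent if and only if both of the following hold:*
   * *(a) $\bigcap_{p\mid m}\operatorname{cl}_p(0)=0$ in every $A_v$;*
   * *(b) there is a prime $p\mid m$ with $\operatorname{cl}_p(H_e)=H_e$ for all proper edges $e$.*

In particular, either $G$ is residually torsion-free nilpotent, or it is residually a finite $p$-group for only finitely many $p$.

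**Theorem C.** *There is an algorithm which, given a finite graph of finitely generated abelian groups, decides whether $G$ is residually finite, whether it is residually nilpotent, and whether it is residually torsion-free nilpotent. It also determines all primes $p$ for which $G$ is residually a finite $p$-group. Membership in $N_p$ and in $\gamma_\omega(G)$ is decidable.*

In particular, this removes the one-vertex hypothesis from the decidability theorem of [HWW]. A tubular group is linear if and only if it is residually finite [W], so linearity of tubular groups is decidable too.

Now let $G$ be a GBS$_n$ group. Its *labels* are the indices $[A_{o(e)}:H_e]$. Conjugation gives the modular homomorphism $\Delta\colon G\to GL(A_v\otimes\mathbb Q)$. Let $K$ be the kernel of the action on the Bass–Serre tree. Call $L\le K$ *$\mathcal C$-admissible* if $L\trianglelefteq G$, the group $K/L$ is a finite $\rho(\mathcal C)$-group, and the image of $G$ in $\operatorname{Aut}(K/L)$ is a quotient of a $\mathcal C$-group.

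**Theorem D.** *Let $G$ be a non-solvable GBS$_n$ group given by a reduced system, and let $\mathcal C$ be a periodic root class.*

1. *$G$ is residually $\mathcal C$ if and only if all of the following hold:*
   * *(a) $\Delta(G)$ preserves a lattice, or equivalently all $A_v/K$ are finite;*
   * *(b) the $\mathcal C$-admissible subgroups intersect trivially;*
   * *(c) the virtually free group $G/L$ is residually $\mathcal C$ for some $\mathcal C$-admissible $L$.*

   *If $\mathcal C$ is closed under quotients, one may take $L=K$ in (c).*
2. *If $\Delta(G)$ is finite, then $G$ is residually $\mathcal C$ if and only if all labels are $\rho(\mathcal C)$-numbers and $\Delta(G)$ is a quotient of a $\mathcal C$-group.*
3. *Put $K_0=K$ and $K_{j+1}=[K_j,G]$. Then $G$ is residually nilpotent if and only if (a) holds, $\bigcap_jK_j=1$, and $G/K$ is residually a finite $p$-group for some prime $p$.*
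4. *$G$ is residually torsion-free nilpotent if and only if $G\cong\mathbb Z^n\rtimes F$, with $F$ free and acting unitriangularly. It is residually free if and only if $G\cong\mathbb Z^n\times F$.*

For $n=1$, condition (a) says that $\Delta(G)\subseteq\{\pm1\}$. So parts 1 and 2 give exactly [S1, Theorem 3]. In rank two, the labels and $\Delta(G)$ no longer determine the answer (Example 6.2).

I do not claim that $P_p^{\mathcal C}$ is computable for every $\mathcal C$, and non-periodic root classes are not considered.

## 2. Graphs of abelian groups

We use Bass–Serre theory as in [Se]. The *path group* $\Pi(\mathcal A)$ is generated by the groups $A_v$ and the edges, with relations $\bar e=e^{-1}$ and $e\,\alpha_{\bar e}(c)\,e^{-1}=\alpha_e(c)$. The group $\pi_1(\mathcal A)$ consists of the closed paths $a_0e_1a_1\cdots e_la_l$ at a base vertex $v_0$. It is also the quotient of $\Pi(\mathcal A)$ by the edges of a spanning tree. We therefore pass freely between homomorphisms defined on $\pi_1$ and on $\Pi$.

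A path is *reduced* if it has no subword $ea\bar e$ with $a\in H_{\bar e}$. A reduced closed path of positive length does not represent an element of $A_{v_0}$.

For a homomorphism $\psi$ on $\pi_1(\mathcal A)$, the groups $A_v\cap\ker\psi$ form its *kernel subsystem*. If this subsystem is zero, then $\ker\psi$ is free. For a root class $\mathcal C$, free-by-$\mathcal C$ groups are residually $\mathcal C$ [S1, Proposition 2.4]. This gives:

> **(F)** If $\pi_1(\mathcal A)$ has a homomorphism to a $\mathcal C$-group that is injective on the vertex groups, then $\pi_1(\mathcal A)$ is residually $\mathcal C$.

**Lemma 2.1.** *A finitely generated system can be effectively replaced by a prepared one with isomorphic fundamental group.*

*Proof.* Collapse non-proper non-loops until the system is reduced. At each vertex $v$ that carries an ascending loop, choose one such loop $e$. Replace $\alpha_f$ by $\varphi^d\alpha_f$ for all $f\ne e,\bar e$ with $o(f)=v$. If $\langle A_v,e\rangle$ is regarded as one vertex group, this changes the edge maps by an inner automorphism, so it does not change the fundamental group. All other loops at $v$ become proper, and non-loops stay proper. ∎

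The next lemma explains the definition of a prepared system. The commutator in part (i) is a standard device; compare [S1, Proposition 3.4].

**Lemma 2.2.** *Let $\mathcal A$ be prepared. Let $\eta\colon\mathcal A\to\mathcal A^*$ be a morphism of systems over $\Gamma$, and assume that $H_e^*=A^*_{o(e)}$ whenever $H_e=A_{o(e)}$. Let $N$ be the kernel of $G\to\pi_1(\mathcal A^*)$.*

*(i) If $\eta^{-1}(H^*_e)\ne H_e$ for some proper $e$, then $N$ contains a hyperbolic element.*

*(ii) Otherwise, every element of $N$ is conjugate into $A_{v_0}$.*

*Hence $N=1$ if and only if $\eta$ is injective on vertex groups and $\eta^{-1}(H_e^*)=H_e$ for all proper $e$.*

*Proof.* (i) Choose $a\in\eta^{-1}(H_e^*)\setminus H_e$ and $b\in A_{t(e)}\setminus H_{\bar e}$. The closed path $[a,eb\bar e]$ is cyclically reduced of length four, so it gives a hyperbolic element of $G$. Its image is trivial, because $\bar e\,\eta(a)\,e$ and $\eta(b)$ lie in the same abelian vertex group.

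(ii) At each vertex $v$ with an ascending loop $e$, replace $A_v$ by $\tilde A_v=\bigcup_je^{-j}A_ve^j$. The map $\varphi$ extends to an automorphism of $\tilde A_v$, and we regard $e$ as a full loop. Do the same for $\mathcal A^*$. The fundamental groups are unchanged, and $\eta$ extends to a morphism $\tilde\eta$.

Let $f$ be a proper edge with origin $v$, and let $S=\tilde\eta^{-1}(H_f^*)\le\tilde A_v$. We claim that $S=H_f$. By hypothesis $S\cap A_v=H_f$. Since $\varphi(A_v)$ has finite index in $A_v$, the group $\tilde A_v/A_v$ is torsion. So if $S\ne H_f$, there are $y\in S\setminus H_f$ and a prime $q$ with $qy\in H_f\le\varphi^d(A_v)$.

Every finitely generated subgroup of $\tilde A_v/A_v$ is $d$-generated. The elements killed by $q$ therefore form an $\mathbb F_q$-space of dimension at most $d$. The map $\varphi$ is locally nilpotent on this space, so $\varphi^d$ kills it. The class of $\varphi^{-d}y$ lies in this space. Thus $y\in S\cap A_v=H_f$, a contradiction. This proves the claim.

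It follows that $\tilde\eta$ sends reduced paths to reduced paths. Hence $N\le\tilde A_{v_0}$, and every element of $\tilde A_{v_0}$ is conjugate into $A_{v_0}$. ∎

**Lemma 2.3.** *Let $\mathcal A$ be reduced and have a proper edge. Exclude the case in which $\Gamma$ is a single non-loop edge with both indices equal to $2$. If two normal subgroups of $G$ contain hyperbolic elements, then so does their intersection.*

*Proof.* Split $G$ along a proper edge. The result is either a non-ascending HNN extension or an amalgam over a proper subgroup of both factors. Thus $G$ contains a non-abelian free group, unless it is an amalgam with both indices $2$. In that case each factor equals the adjacent vertex group. Since $\mathcal A$ is reduced, this is the excluded case.

The stabilizer of an end of the Bass–Serre tree is metabelian, because the kernel of its translation homomorphism is an increasing union of abelian groups. Hence every orbit of ends is infinite.

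Take hyperbolic elements $x$ and $y$, one in each normal subgroup. By B. H. Neumann's lemma, a group is not a finite union of cosets of subgroups of infinite index. So, after conjugating $x$, we may assume that the axes of $x$ and $y$ have no common end. By ping-pong, high powers of $x$ and $y$ freely generate a group whose non-trivial elements are all hyperbolic. The commutator of these powers lies in both normal subgroups. ∎

## 3. Proof of Theorem A

The following construction is in the spirit of Higman's wreath product argument [H]. Wreath products are unrestricted, so root classes are closed under them.

**Lemma 3.1.** *Let $\mathcal A$ be any system. Let $\psi\colon\Pi(\mathcal A)\to X$ have kernel subsystem $B$, and let $\chi\colon\Pi(B)\to Y$ have kernel subsystem $C$. Then $C$ is the kernel subsystem of a homomorphism $\pi_1(\mathcal A)\to Y\wr X$.*

*Proof.* Let $A_v$ act on $X$ by left multiplication through $\psi$. Identify each orbit with $A_v/B_v$, and place over it the set
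$$(A_v\times Y)/\!\sim,\qquad(ab,y)\sim(a,\chi(b)y)\quad(b\in B_v).$$
The union of these sets is a set $E_v$ with commuting left $A_v$- and right $Y$-actions. It has an $A_v$-equivariant map to $X$ whose fibres are free $Y$-orbits. Since $A_v$ is abelian, every fibre can be identified with $Y$ so that $b\in B_v$ acts by left multiplication by $\chi(b)$.

Let $e\in E^+$, $v=o(e)$ and $w=t(e)$. The group $A_e$ acts on $E_v$ through $\alpha_e$, and on $E_w$ through $\alpha_{\bar e}$. The map $x\mapsto\psi(e)x$, from the base of $E_w$ to the base of $E_v$, is $A_e$-equivariant. Every point of the base has stabilizer $B_e$.

Choose one point $x$ in each $A_e$-orbit. Left multiplication by $\chi(e)$ is a $B_e$- and $Y$-equivariant bijection from the fibre of $E_w$ over $x$ to the fibre of $E_v$ over $\psi(e)x$. These bijections extend to an $A_e$- and $Y$-equivariant bijection $\tau_e\colon E_w\to E_v$. Put $\tau_{\bar e}=\tau_e^{-1}$.

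These maps respect the relations of the path group. So $\pi_1(\mathcal A)$ acts on $E_{v_0}\cong X\times Y$ by $Y$-equivariant bijections covering left translations of $X$. The group of all such bijections is $Y\wr X$. An element of $A_v$ acts trivially if and only if it lies in $B_v$ and is killed by $\chi$. ∎

Fix a periodic root class $\mathcal C$. Every $X\in\mathcal C$ has finite exponent, since otherwise $X^X$ would contain an element of infinite order.

Let $\mathcal B_p$ be the set of kernel subsystems of homomorphisms from $\pi_1(\mathcal A_p)$ to $\mathcal C$-groups. By finiteness of the exponent, its members consist of open submodules. The set $\mathcal B_p$ is closed under finite intersections.

**Lemma 3.2.** *The subsystem $P=\bigcap_{B\in\mathcal B_p}B$ is the largest $\mathcal C$-perfect subsystem of $\mathcal A_p$.*

*Proof.* A $\mathcal C$-perfect subsystem lies in every member of $\mathcal B_p$, and hence in $P$.

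Conversely, let $\chi\colon\Pi(P)\to Y\in\mathcal C$. The kernel of $\chi$ on $P_v$ is open, so it contains $P_v\cap p^jA_{p,v}$ for large $j$. Fix one $j$ that works for all $v$. Extend $\chi$ to $P_v+p^jA_{p,v}$ by making it trivial on $p^jA_{p,v}$. The extensions respect the edge relations for all $c\in P_e+p^jA_{p,e}$.

By compactness, some $B\in\mathcal B_p$ satisfies $B_x\le P_x+p^jA_{p,x}$ for every vertex or edge $x$. Thus $\chi$ extends to $\Pi(B)$. By Lemma 3.1, the kernel subsystem of this extension belongs to $\mathcal B_p$, so it contains $P$. Hence $\chi$ kills every $P_v$. ∎

Compactness also gives, for $H\le A_v$,
$$H\otimes\mathbb Z_p+P_{p,v}^{\mathcal C}=\bigcap_{B\in\mathcal B_p}(H\otimes\mathbb Z_p+B_v).\tag{1}$$

*Proof of Theorem A.* Put $\mathcal A^*=\prod_p\mathcal A_p/P_p^{\mathcal C}$.

Let $\psi\colon G\to X\in\mathcal C$ have kernel subsystem $B$. The system $\mathcal A/B$ is finite, so it is the product of its primary parts $\mathcal A_p/(B\otimes\mathbb Z_p)$. Each primary part is a subsystem of $\mathcal A/B$. Restricting the induced homomorphism $\pi_1(\mathcal A/B)\to X$ to it shows that $B\otimes\mathbb Z_p\in\mathcal B_p$. Therefore $\mathcal A\to\mathcal A/B$ factors through $\mathcal A^*$, and $\psi$ factors through $\pi_1(\mathcal A^*)$.

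Next we show that $\pi_1(\mathcal A^*)$ is residually $\mathcal C$. Represent a non-trivial element by a reduced path. Its non-triviality is guaranteed by finitely many conditions of the form $a\notin H_e^*$ or $a\ne0$. By (1), each condition still holds in some quotient $\mathcal A_p/B$ with $B\in\mathcal B_p$. So the element survives in the fundamental group of a finite product of such quotients. That group is residually $\mathcal C$ by (F).

This proves the description of the kernel. The criterion follows from Lemma 2.2 applied to $\mathcal A\to\mathcal A^*$. ∎

## 4. Proof of Theorem B

**Lemma 4.1.** *Let $p$ be a prime or $0$. Then $P_p$ is the largest subsystem $B$ of $\mathcal A_p$ with $M(B)=0$. Every homomorphism from $\pi_1(P_p)$ to a nilpotent group kills the vertex groups.*

*Proof.* By flatness, $D^{j+1}\otimes\mathbb Z_p=(D^j\otimes\mathbb Z_p)'$. The operation $B\mapsto B'$ preserves inclusions, and $M(B)=0$ if and only if $B'=B$. So every $B$ with $M(B)=0$ lies in $P_p$.

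For $p=0$ we have $P_0=D^k\otimes\mathbb Q$, and $M(P_0)=0$. Let $p$ be prime and $x\in P_{p,v}$. The solutions of $\partial y=x$ in $\bigoplus_eD_e^j\otimes\mathbb Z_p$ form a decreasing sequence of non-empty compact sets. A common solution lies in $\bigoplus_eP_{p,e}$. Thus $M(P_p)=0$.

Let $N$ be the normal closure of the vertex groups in $Q=\pi_1(P_p)$. Then $N/[N,Q]$ is a quotient of $M(P_p)=0$. So $N=[N,Q]$, and $N$ dies in every nilpotent quotient. ∎

**Proposition 4.2.** *The group $\pi_1(\mathcal A_0/P_0)$ is residually torsion-free nilpotent.*

*Proof.* Write $\mathcal V=\mathcal A_0/P_0$. Filter its vertex and edge spaces by $V_x^j=(D_x^j\otimes\mathbb Q)/P_{0,x}$, for $0\le j\le k$.

*Step 1: a unipotent representation.* Put $L_j=M(D^j)\otimes\mathbb Q$ and $L=\bigoplus_{j<k}L_j$. There are natural injections $V_v^j/V_v^{j+1}\to L_j$. Splitting the filtration of $V_v$ gives a linear injection $\iota_v\colon V_v\to L$ that induces them.

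Let $U$ be the group of automorphisms $u$ of $L$ with $(u-1)L_j\subseteq\bigoplus_{i>j}L_i$ for all $j$. For an edge $e$, the maps $\iota_{o(e)}\alpha_e$ and $\iota_{t(e)}\alpha_{\bar e}$ induce the same injection $V_e^j/V_e^{j+1}\to L_j$, by the definition of $M(D^j)$.

Take a basis of $V_e$ adapted to the filtration. Its two images in $L$ have the same leading terms, and these terms are linearly independent. Complete both images to bases of $L$ by adding the same homogeneous vectors, chosen to complete the leading terms to a basis. The change of basis is an element $u_e\in U$ with
$$u_e\,\iota_{t(e)}\alpha_{\bar e}=\iota_{o(e)}\alpha_e.$$

Put $X=L\rtimes U$. It acts faithfully and unitriangularly on $L\oplus\mathbb Qz$, where $(\ell,u)$ acts as $u$ on $L$ and sends $z$ to $z+\ell$. In particular, $X$ is torsion-free nilpotent.

*Step 2: an embedding.* For $e\in E^+$, let $Y_e=\iota_{o(e)}\alpha_e(V_e)\le L$. Define
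$$W=\langle X,\ s_e\ (e\in E^+)\mid[s_e,Y_e]=1\rangle=F(\Omega)\rtimes X,\qquad\Omega=\bigsqcup_{e\in E^+}X/Y_e,$$
where $F(\Omega)$ is the free group on $\Omega$. The maps $\iota_v$, together with $e\mapsto s_eu_e$, define a homomorphism $\Pi(\mathcal V)\to W$.

For $e\in E^+$, a subword $ea\bar e$ maps to a pinch exactly when $u_e\iota_{t(e)}(a)\in Y_e$, that is, when $a\in\alpha_{\bar e}(V_e)$. Similarly, $\bar eae$ maps to a pinch exactly when $a\in\alpha_e(V_e)$. By Britton's lemma, $\pi_1(\mathcal V)$ embeds in $W$.

*Step 3: $W$ is residually torsion-free nilpotent.* Elements outside $F(\Omega)$ survive in $X$. Let $1\ne w\in F(\Omega)$ involve the distinct letters $\omega_1,\dots,\omega_r$.

Call a finite-dimensional $\mathbb QX$-module *unipotent* if $X$ acts unitriangularly in some basis. Let $y_1,\dots,y_h$ be a basis of $Y_e$, and consider the vector
$$(\mathrm{id},\ z\wedge y_1\wedge\dots\wedge y_h)\in\operatorname{End}(L)\oplus\textstyle\bigwedge^{h+1}(L\oplus\mathbb Qz).$$
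Here $X$ acts on $\operatorname{End}(L)$ by left multiplication through $U$. This module is unipotent. The element $(\ell,u)$ fixes the vector exactly when $u=1$ and $\ell\in Y_e$. Taking the direct sum over $e$ gives an equivariant injection $\mu$ of $\Omega$ into a unipotent module $R_0$.

Put $R=\bigoplus_{j=0}^rR_0^{\otimes j}$ and $\nu(\omega)=\sum_{j=0}^r\mu(\omega)^{\otimes j}$. By polynomial interpolation, $\nu(\omega_1),\dots,\nu(\omega_r)$ are linearly independent.

Let $J$ be the augmentation ideal of the tensor algebra of $R$, truncated above degree $c$. The equivariant map $\omega\mapsto1+\nu(\omega)$ gives a homomorphism
$$W\to(1+J)\rtimes X.$$
By the Magnus embedding, $w$ survives when $c$ is large. The target is torsion-free. It is nilpotent, because $X$ is nilpotent and the central series $(1+J^i)_i$ of $1+J$ has the unipotent modules $R^{\otimes i}$ as its factors. ∎

*Proof of Theorem B.* (1) Let $\mathcal C$ be the class of finite $p$-groups. Clearly $P_q^{\mathcal C}=\mathcal A_q$ for $q\ne p$. By Lemma 4.1, $P_p$ is $\mathcal C$-perfect. If a subsystem $B$ of $\mathcal A_p$ has $M(B)\ne0$, then $M(B)$ maps onto $\mathbb Z/p$, so $B$ is not $\mathcal C$-perfect. Hence $P_p^{\mathcal C}=P_p$, and Theorem A identifies $N_p$.

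Now consider a homomorphism from $G$ to a torsion-free nilpotent group, and embed the target in its rational Mal'cev completion. In the completion, roots exist and are unique, and roots of commuting elements commute. So the homomorphism extends to $\pi_1(\mathcal A_0)$. By Lemma 4.1 it factors through $\pi_1(\mathcal A_0/P_0)$. Together with Proposition 4.2, this identifies $N_0$.

(2) Let $p=0$, or let $p$ be a prime not dividing $m$. Then $M(D^k)\otimes\mathbb Z_p=0$, so $P_p=D^k\otimes\mathbb Z_p$. Thus $\mathcal A_p/P_p=\mathcal E\otimes\mathbb Z_p$, where $\mathcal E=(\mathcal A/D^k)\otimes\mathbb Z[1/m]$.

By the choice of $m$, the vertex groups of $\mathcal E$ and their quotients by edge subgroups are free $\mathbb Z[1/m]$-modules. Hence $\mathcal E\to\mathcal E\otimes\mathbb Z_p$ is injective on vertex groups and preserves reduced paths. So $N_p=\ker(G\to\pi_1(\mathcal E))$, which does not depend on $p$.

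Finitely generated nilpotent groups are residually of prime-power order, and the torsion-free ones are residually finite $p$-groups for every $p$ [G, Theorem 2.1]. Therefore $\gamma_\omega(G)=\bigcap_{p\text{ prime}}N_p$ and $N_2\le N_0$. Since $m$ is even, the primes not dividing $m$ can be omitted.

(3) This follows from (1) and Lemma 2.2.

(4) Since $N_p\cap A_v=\operatorname{cl}_p(0)$, condition (a) says that $\gamma_\omega(G)$ meets every vertex group trivially. If (b) holds for $p$, then Lemma 2.2(ii) shows that each element of $\gamma_\omega(G)\le N_p$ is conjugate into a vertex group. So (a) and (b) imply $\gamma_\omega(G)=1$.

Conversely, (a) is clearly necessary. Suppose that (b) fails. Then there is a proper edge, and every $N_p$ with $p\mid m$ contains a hyperbolic element, by Lemma 2.2(i). We are not in the case excluded in Lemma 2.3. Indeed, in that case $G$ maps to $(\mathbb Z/2)^2$ with the two edge subgroups as kernel subsystem, so (b) holds for $p=2$ by equation (1). By Lemma 2.3 and induction, $\gamma_\omega(G)=\bigcap_{p\mid m}N_p\ne1$. ∎

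## 5. Proof of Theorem C

We use two results of Ax–Kochen and Ershov; see [AK, PR]. The first-order theory of the valued field $\mathbb Q_p$ is decidable, uniformly in $p$. The elements of $\mathbb Q_p$ that are algebraic over $\mathbb Q$ form an elementary substructure. All formulas below have no parameters.

**Lemma 5.1.** *Given $p$ and a formula defining a $\mathbb Z_p$-submodule $S\le\mathbb Z_p^d$, one can compute generators of $S\cap\mathbb Z^d$.*

*Proof.* The module $S$ is generated by the columns of a $d\times d$ matrix, and this is a first-order property of the matrix. So the entries may be chosen algebraic, and hence in $\mathbb Q(\theta)$ for one algebraic $\theta\in\mathbb Q_p$.

Enumerate pairs $(f,Y)$, where $f\in\mathbb Q[x]$ is irreducible and $Y$ is a $d\times d$ matrix over $\mathbb Q[x]$. For each pair, decide whether $f$ has a root $\theta\in\mathbb Q_p$ such that the columns of $Y(\theta)$ generate $S$. Eventually the answer is yes.

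Linear algebra over $\mathbb Q[x]/(f)$ now computes $\Lambda=\mathbb Z^d\cap\mathbb Q_pS$. We have $p^j\Lambda\le S\cap\mathbb Z^d\le\Lambda$ for some $j$. Find such a $j$ by testing a basis of $\Lambda$. Finally, test representatives of the finitely many cosets of $p^j\Lambda$ in $\Lambda$ for membership in $S$. ∎

*Proof of Theorem C.* Prepare $\mathcal A$. The systems $D^j$, the integers $k$ and $m$, and the groups $\operatorname{cl}_0(H)$ are computable by integer linear algebra. By Theorem B(3), this decides residual torsion-free nilpotence.

If $A_v$ is given as a quotient of $\mathbb Z^d$, then every submodule of $A_{p,v}$ is generated by $d$ elements. Families of submodules are therefore coded by $p$-adic tuples of a fixed length. The following properties of a family $B$ are expressed by formulas that can be written down from the input:

* $B$ is a subsystem;
* $M(B)=0$, that is, $\partial$ is onto;
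* $B$ is open, that is, $\lambda A_{p,v}\le B_v$ for some $\lambda\ne0$ and all $v$.

*Nilpotent quotients.* By Lemma 4.1, $x\in P_{p,v}$ if and only if $x\in B_v$ for some subsystem $B$ with $M(B)=0$. So $P_p$ is definable, and Lemma 5.1 computes $\operatorname{cl}_p(H)$. Doing this for the primes $p\mid m$ decides residual nilpotence, and residual $p$-finiteness for these primes. For every other prime, residual $p$-finiteness is equivalent to residual torsion-free nilpotence, by Theorem B(2).

*Residual finiteness.* Let $\mathcal C$ be the class of finite groups. Finite graphs of finite groups have residually finite fundamental groups, so $\mathcal B_p$ consists of all open subsystems. Hence $P_p^{\mathcal C}$ is definable, and $\operatorname{cl}^{\mathcal C}_p(H)$ is computable for each $p$.

Let $m_0$ be the product of the orders of the torsion subgroups of all $A_v$ and all $A_{o(e)}/H_e$. If $p\nmid m_0$, then $\alpha_e^{-1}(p^jA_{p,o(e)})=p^jA_{p,e}$ for all $e$ and $j$. So every $p^j\mathcal A_p$ is a subsystem, and $P_p^{\mathcal C}=0$. For these primes, $\operatorname{cl}_p^{\mathcal C}(H)$ is the isolator of $H$ whenever $H$ is a test subgroup. The intersection in Theorem A is therefore a computable finite intersection.

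*Membership.* A closed path of positive length is trivial in $\pi_1(\mathcal A_p/P_p)$ if and only if it has a subword $ea\bar e$, and there is $c\in A_{p,e}$, such that $a-\alpha_{\bar e}c\in P_{p,t(e)}$ and replacing the subword by $\alpha_ec$ gives a trivial path. A path of length zero is trivial if and only if it lies in $P_{p,v_0}$. By induction on length, triviality is a first-order condition on the entries of the path. This decides membership in $N_p$ for prime $p$. By Theorem B(2), it also decides membership in $N_0$ and $\gamma_\omega(G)$. ∎

## 6. Proof of Theorem D

We use the spanning-tree presentation of $G$. Let $F\le G$ be the free group generated by the edges outside the tree.

If $K$ has finite index in the vertex groups, it is a $\Delta(G)$-invariant lattice. Conversely, an invariant lattice can be scaled to lie in all edge subgroups. It is then normal in $G$, and so it lies in $K$. This proves the equivalence in (a).

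Assume (a), and choose $r\ge1$ with $rA_v\le K$ for all $v$. Following the rank-one construction in [S1, Proposition 5.1], define
$$\theta\colon G\to K\rtimes F,\qquad a\mapsto ra\quad(a\in A_v),\qquad e\mapsto e.$$
The relations to be checked are the $r$-th powers of the defining relations of $G$, so $\theta$ is a homomorphism. It is injective on $K$.

The vertex groups centralize $K$, so $F$ and $G$ induce the same automorphisms of $K$. Let $L$ be $\mathcal C$-admissible. Since $F$ is free, its action on $K/L$ lifts to a homomorphism $F\to X$, where $X\in\mathcal C$ acts on $K/L$. Also $K/L\in\mathcal C$, because it is built by extensions from cyclic groups of orders in $\rho(\mathcal C)$. Thus $\theta$ induces
$$\theta_L\colon G\to(K/L)\rtimes X\in\mathcal C.$$

**Lemma 6.1.** *Prepare the given reduced system as in Lemma 2.1. Suppose that $\bigcap_p\operatorname{cl}_p^{\mathcal C}(H_e)=H_e$ for all proper edges of the prepared system. Then the preparation changed nothing, and there are $\psi\colon G\to X\in\mathcal C$ and $L\trianglelefteq G$ with $\ker\psi\cap A_v=L$ for all $v$.*

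*Consequently (a) holds, all labels are $\rho(\mathcal C)$-numbers, and $G/L$ is residually $\mathcal C$. If $\mathcal C$ is closed under quotients, then $G/K$ is residually $\mathcal C$ too.*

*Proof.* Each $H_e$ has finitely many cosets in $A_{o(e)}$. So equation (1) gives $\psi\colon G\to X\in\mathcal C$ whose kernel subsystem $B$ satisfies $B_{o(e)}\le H_e$ for all proper $e$. Each $A_v/B_v$ is a finite $\rho(\mathcal C)$-group.

Suppose there is an ascending loop at $v$. Since $G$ is not solvable, there is another edge $f$ at $v$, and $B_v\le H_f\le\varphi(A_v)$. As $B$ is a subsystem, $\varphi^{-1}(B_v)=B_v$. Hence $\varphi(B_v)=B_v$ and $|\det\varphi|=1$, a contradiction.

So there are no ascending loops, the preparation changed nothing, and $B_{o(e)}\le H_e$ for every edge. It follows that $eB_{t(e)}e^{-1}=B_{o(e)}$ for every $e$. Thus all the $B_v$ equal one subgroup $L$, which is normal in $G$ and therefore lies in $K$. This gives (a) and the statement about labels.

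By (F), $G/L=\pi_1(\mathcal A/L)$ is residually $\mathcal C$. The map $G/K\to\psi(G)/\psi(K)$ is injective on each $A_v/K$, so (F) also gives the last assertion. ∎

*Proof of Theorem D.* (1) Suppose that $G$ is residually $\mathcal C$. For every $\psi\colon G\to X\in\mathcal C$, the subgroup $K\cap\ker\psi$ is admissible, which gives (b). Theorem A and Lemma 6.1 give (a), (c), and the statement about $L=K$.

Conversely, (c) separates the elements outside $K$ from the identity. If $0\ne x\in K$, then (b) gives an admissible $L$ with $rx\notin L$, and $\theta_L(x)\ne1$.

(2) Suppose that $G$ is residually $\mathcal C$. Lemma 6.1 gives the condition on labels. For each $1\ne\delta\in\Delta(G)$, choose $x_\delta\in K$ with $\delta x_\delta\ne x_\delta$. Choose $\psi\colon G\to X\in\mathcal C$ that kills none of the finitely many elements $\delta x_\delta-x_\delta$. Then $\ker\psi\le\ker\Delta$, so $\Delta(G)$ is a quotient of $\psi(G)\in\mathcal C$.

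Conversely, assume the two conditions. A finite linear group over $\mathbb Q$ preserves a lattice, so (a) holds. The subgroup $sK$ is admissible for every $\rho(\mathcal C)$-number $s$, so (b) holds.

Consider a path in the Bass–Serre tree starting at the vertex with stabilizer $A_v$. Its pointwise stabilizer has index in $A_v$ dividing a product of labels. Since $K$ is a finite intersection of such stabilizers, we may take $r$ to be a $\rho(\mathcal C)$-number. The kernel of $\theta_{rK}$ on $A_v$ is $\{a:ra\in rK\}=K$. By (F), condition (c) holds with $L=K$.

(3) Suppose that $G$ is residually nilpotent. Then $\bigcap_jK_j\le\gamma_\omega(G)=1$. Theorem B(4) supplies a prime $p$ for which Lemma 6.1 applies to the class of finite $p$-groups. This gives the other two conditions.

Conversely, it suffices to separate each $0\ne x\in K$ from the identity. Choose $j$ with $rx\notin K_j$. The image $\bar F$ of $F$ in $\operatorname{Aut}(K/K_j)$ acts trivially on the factors of a finite series. By Kaloujnine's theorem $\bar F$ is nilpotent, and hence so is $(K/K_j)\rtimes\bar F$. The element $\theta(x)$ survives in this group.

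(4) Suppose that $G$ is residually torsion-free nilpotent, and prepare its system. Every $H_e$ has finite index, so $\operatorname{cl}_0(H_e)=A_{o(e)}$. By Theorem B(3), there are no proper edges and $P_0=0$. Thus there is one vertex, and
$$D^{j+1}\otimes\mathbb Q=\sum_e(\Delta(e)-1)(D^j\otimes\mathbb Q).$$
So $P_0=0$ means that $\Delta(G)$ is unitriangular in some basis. This excludes an ascending loop, and $G=\mathbb Z^n\rtimes F$. Conversely, such a semidirect product satisfies the criterion of Theorem B(3).

A residually free group is residually torsion-free nilpotent, so it has this form. Every free quotient of it is either abelian or kills the abelian normal subgroup $\mathbb Z^n$. Hence $[\mathbb Z^n,G]=1$, and $G=\mathbb Z^n\times F$. Conversely, a direct product of free groups is residually free. ∎

**Example 6.2.** Let $A=\mathbb Z^2$, and let $\varphi\in GL_2(\mathbb Z)$ have characteristic polynomial $x^2-3x-1$. Put
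$$G_1=\langle A,s,t\mid tat^{-1}=\varphi(a)\ (a\in A),\ [s,3A]=1\rangle,$$
$$G_2=\langle A,s,t\mid tat^{-1}=\varphi(a)\ (a\in3A),\ [s,A]=1\rangle.$$
Both groups have one vertex, and two loops with labels $(1,1)$ and $(9,9)$. Both have $K=3A$ and modular image $\langle\varphi\rangle$.

The subgroup $(\varphi-1)^jK$ has index $3^j$ in $K$ and is admissible for the class of finite $3$-groups. The intersection of these subgroups is $\varphi$-invariant and has infinite index. It is therefore zero, because the characteristic polynomial is irreducible.

The group $G_2/K$ retracts onto $A/3A$. By (F) and Theorem D(1), $G_2$ is residually a finite $3$-group.

On the other hand, $\varphi$ has eigenvalue $-1$ modulo $3$. So in $G_1/K$ an element of order $3$ is conjugate to its inverse, and it dies in every nilpotent quotient. By Theorem D(3), $G_1$ is not even residually nilpotent.
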